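\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{example}{Example}
\newtheorem{thm}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\T}{{\bf T}}

\begin{document}

\title{Log-concavity of flows in networks of large girth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barvinok asked whether the weighted number of integer flows in a network is a log-concave function of the excess vector, for arbitrary convex combinations. In this paper, we prove this inequality to leading exponential order for all locally tree-like networks with unit capacities. For a network with $m$ edges and girth $g$ the loss is at most $g^{4m/g}$, whatever the degrees, the weights, the excess vectors and the number of terms in the combination. We also show that the Bethe approximation of every network with unit capacities satisfies Barvinok's inequality with no loss. The exact inequality for the number of flows is left open.
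\end{abstract}

\maketitle

\section{Introduction}

Integer flows with prescribed excesses include contingency tables, $0$-$1$ matrices with given line sums, and orientations with given in-degrees. They are the lattice points of polytopes whose volumes satisfy the Brunn--Minkowski inequality. Barvinok \cite{barvinok} asked whether the weighted number $N(b)$ of flows with excess vector $b$ behaves in the same way, that is, whether
\begin{equation}\label{eq.bm}
N(\alpha_1b_1+\cdots+\alpha_rb_r)\geq N(b_1)^{\alpha_1}\cdots N(b_r)^{\alpha_r}
\end{equation}
whenever the convex combination on the left is an integer vector.\\

Barvinok proved (\ref{eq.bm}) up to a correction factor, and the capacity bounds of Br\"and\'en, Leake and Pak \cite{blp} give further approximate versions. For networks of bounded degree these losses are in general exponential in the number of vertices. The number of $0$-$1$ flows is itself only exponential, so the leading order is lost. Exact inequalities are known in special directions \cite{hmms}. Recently Leake and Mohammadi Yekta \cite{lmy} proved an exact log-concavity theorem for unimodular systems, and they pose the case of arbitrary convex combinations as an open question \cite[Question 1.6]{lmy}. This case does not follow formally from log-concavity along lines. For example, the only lattice points of the triangle with vertices $(0,0),(2,1),(1,2)$ are its vertices and its centroid, and no three of them are collinear.\\

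In this paper, we prove (\ref{eq.bm}) up to a subexponential factor for networks with unit capacities and few short cycles, such as sparse random graphs. The estimate is uniform in the weights and in the convex combination. (See Theorem \ref{thm.main} and Corollary \ref{cor.local}.) This falls short of (\ref{eq.bm}) itself, and it does not cover edges of larger capacity.\\

The proof goes through the Bethe approximation $B(b)$ of $N(b)$. We write $B(b)$ as an infimum of products of tensor norms, with one factor for each vertex. Each factor depends on a single coordinate of $b$, so the difficulty with non-collinear points disappears. We prove that each factor is log-concave by counting flows in covers of an auxiliary network, and we deduce that $B$ satisfies (\ref{eq.bm}) exactly. This is the main new step. The bound $N\geq B$ is known in essence \cite{schrijver,gurvits.bethe,aog,sv}. The asymptotic sharpness of such bounds for matchings in graphs of large girth was studied in \cite{acfk,lelarge}. We need a quantitative version for flows which is uniform in the weights, and we prove one with a monotone recursion of the kind used by Salez \cite{salez}.\\

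The paper is organized as follows. In Section 2, we define flows and state the main theorem. In Section 3, we review stable polynomials, the Bethe approximation and graph covers. In Section 4, we prove the log-concavity of the Bethe approximation. In Section 5, we compare $N$ with $B$ for large girth and derive Theorem \ref{thm.main}.

\section{Flows with unit capacities}

A \emph{network} is a finite directed graph $G=(V,E)$ without loops, together with a weight $w_e>0$ for each edge. Multiple edges are allowed. Cycles and distances always refer to the underlying undirected graph, so two parallel edges form a cycle of length $2$. The \emph{girth} is the least length of a cycle.

For $y\in \bR^E$, the \emph{excess} $\partial y\in\bR^V$ is defined by
$$(\partial y)_v=\sum_{e \text{ enters } v}y_e-\sum_{e\text{ leaves } v}y_e.$$
A vector indexed by a subset of $E$ is extended by zero. We write $w^y$ for $\prod_e w_e^{y_e}$.

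\begin{definition}
For $b\in\bZ^V$, the weighted number of flows with excess $b$ is
$$N(b)=\sum_{y\in\{0,1\}^E,\ \partial y=b}w^y.$$
\end{definition}

If $G$ is bipartite and simple, and all edges are directed from one side to the other, then $N(b)$ is the weighted number of $0$-$1$ matrices with prescribed line sums and support contained in $G$.\\

Our result allows short cycles inside prescribed parts of the network. Fix a partition of $V$ into \emph{blocks}. Let $\Gamma$ be the directed graph whose vertices are the blocks and whose edges are the edges of $G$ joining different blocks. We call $b_1,\ldots,b_r\in\bZ^V$ \emph{blockwise collinear} if for each block $C$ the restrictions $b_1|_C,\ldots,b_r|_C$ lie on an affine line in $\bR^C$. The main case is the partition into single vertices. Then $\Gamma=G$ and all families of vectors are blockwise collinear.

\begin{thm}\label{thm.main}
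Let $b_1,\ldots,b_r\in\bZ^V$ be blockwise collinear, and let $\alpha_1,\ldots,\alpha_r$ be positive numbers with sum $1$ such that $b=\sum_i\alpha_ib_i$ is an integer vector. Let $g\geq2$ be an integer. Assume that $\Gamma$ has $m$ edges, and that deleting $s$ of them leaves no cycle of length less than $g$. Then
$$N(b)\geq 2^{-s}g^{-4m/g}\prod_{i=1}^rN(b_i)^{\alpha_i}.$$
\end{thm}

\begin{corollary}\label{cor.local}
Let $G_n$ be directed graphs without loops which have $O(n)$ edges and $o(n)$ cycles of each fixed length. Then
$$N\Big(\sum_i\alpha_ib_i\Big)\geq e^{-o(n)}\prod_iN(b_i)^{\alpha_i},$$
uniformly over all weights and all convex combinations of integer vectors whose value is an integer vector.
\end{corollary}
\begin{proof}
Use the partition into single vertices. For fixed $g$, deleting one edge from each cycle of length less than $g$ gives $s=o(n)$. Now let $g$ tend to infinity.
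\end{proof}

The corollary applies with high probability to every orientation of a random regular graph of fixed degree, or of an Erd\H{o}s--R\'enyi graph of bounded average degree.

\section{Stable signatures and the Bethe approximation}

In this section, we collect the facts about the Bethe approximation that we need. The arguments are adapted from the literature, and we include them in our notation.

\subsection{Stable signatures}

A real polynomial is \emph{stable} if it is zero, or if it does not vanish when all variables lie in the open upper half-plane. It is \emph{multi-affine} if it has degree at most one in each variable.

\begin{thm}\cite{wagner,branden,garding}\label{thm.stable}
\begin{enumerate}
\item Elementary symmetric polynomials are stable. Stability is preserved by products, positive rescaling of variables, identification of variables, differentiation and real specialization. If $f$ is multi-affine and stable, so is $f^*=x_1\cdots x_nf(1/x_1,\ldots,1/x_n)$.
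\item If $f$ is multi-affine and stable, then $f_{x_i}f_{x_j}\geq ff_{x_ix_j}$ on $\bR^n$.
\item If $f\neq0$ is homogeneous and stable with non-negative coefficients, then $\log f$ is concave on $\bR_{>0}^n$.
\end{enumerate}
\end{thm}

Let $\Gamma$ be any finite directed graph without loops, and let $E_C$ be the set of edges at a vertex $C$. A \emph{signature} at $C$ is a function $T:\{0,1\}^{E_C}\rightarrow\bR_{\geq0}$. We call $T$ \emph{stable} if the polynomial
$$f_T=\sum_yT(y)\prod_{e\text{ enters }C}x_e^{y_e}\prod_{e\text{ leaves }C}z_e^{1-y_e}$$
is homogeneous and stable. For $\theta\in\bR^{E_C}$, let $T^\theta(y)=e^{\langle\theta,y\rangle}T(y)$. By Theorem \ref{thm.stable}, stability is preserved when we pass to $T^\theta$ or fix the value of a coordinate of $y$. A \emph{system} $\T=(T_C)$ consists of one signature at each vertex, and its partition function is
$$Z(\T)=\sum_{y\in\{0,1\}^{E(\Gamma)}}\prod_CT_C(y|_{E_C}).$$
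We call the system stable if all its signatures are stable.\\

Now let $\Gamma$ come from a network as in Section 2. For a block $C$ and $\beta\in\bZ^C$, define
$$T_{C,\beta}(y)=w^{y/2}\sum_uw^u,$$
where $u$ runs over the $0$-$1$ vectors on the edges inside $C$ such that $\partial(u+y)|_C=\beta$. Then $N(b)=Z(\T_b)$ for the system $\T_b=(T_{C,b|_C})$.

For a multi-affine polynomial $F=c_{00}+c_{10}x_e+c_{01}z_e+c_{11}x_ez_e$, where the $c_{ij}$ do not involve $x_e$ or $z_e$, let $R_eF=c_{10}+c_{01}$. We obtain $R_eF$ by setting $x_e=z_e=t$ and differentiating at $t=0$. Hence $R_e$ preserves stability and homogeneity.

\begin{lemma}\label{lemma.block}
The signatures $T_{C,\beta}$ are stable.
\end{lemma}
\begin{proof}
Let $v\in C$ have out-degree $d_v$. The polynomial of the condition that the excess at $v$ equals $\beta_v$ is the elementary symmetric polynomial of degree $\beta_v+d_v$ in the variables at $v$. Multiply these polynomials over $v\in C$, and insert the weights by rescaling the variables and multiplying by a constant. For each edge $e$ inside $C$, the operator $R_e$ keeps exactly the terms in which the two ends of $e$ have the same value. Applying all these operators gives the polynomial of $T_{C,\beta}$.
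\end{proof}

\subsection{The Bethe approximation}

Let $h(p)=-p\log p-(1-p)\log(1-p)$. For a signature $T$ at $C$ and $p\in[0,1]^{E_C}$, put
$$H_T(p)=\log\inf_{t>0}\sum_yT(y)t^{y-p},\qquad \Psi_T(p)=H_T(p)-\frac12\sum_{e\in E_C}h(p_e).$$
These functions do not depend on the directions of the edges. They are finite on the convex hull of the support of $T$, by the inequality of arithmetic and geometric means, and equal to $-\infty$ elsewhere, by separation. Note that $\Psi_{T^\theta}(p)=\Psi_T(p)+\langle\theta,p\rangle$.

\begin{definition}
The Bethe approximation $B(\T)$ of a system is defined by
$$\log B(\T)=\max_{p\in[0,1]^{E(\Gamma)}}\sum_C\Psi_{T_C}(p|_{E_C}).$$
For a network with a partition into blocks, we write $B(b)=B(\T_b)$.
\end{definition}

We also use the injective norm
$$\|T\|=\max\sum_yT(y)\prod_{e\in E_C}a_e(y_e),$$
where each $a_e=(a_e(0),a_e(1))$ runs over the non-negative vectors of Euclidean length $1$. In the case of the permanent, the concavity in the next lemma is due to Vontobel \cite{vontobel.permanent}. The substitution used to prove it is that of Gurvits \cite{gurvits.newton}.

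\begin{lemma}\label{lemma.concave}
For every signature $T$ we have $\log\|T\|=\max_p\Psi_T(p)$. If $T$ is stable, then $\Psi_T$ is concave and upper semicontinuous.
\end{lemma}
\begin{proof}
We may assume that $T\neq0$. The function $\log\sum_yT(y)t^y$ is convex in $\log t$, so it equals $\max_p(H_T(p)+\langle p,\log t\rangle)$. Taking $a_e=(1,t_e)/\sqrt{1+t_e^2}$ and using
$$\sup_{t>0}\Big(p\log t-\frac12\log(1+t^2)\Big)=-\frac12h(p),$$
we get the first statement.

For the second, write $f=f_T$. Let $\pi_e=p_e$ if $e$ enters $C$, and $\pi_e=1-p_e$ otherwise. Then $H_T(p)=\log\inf_{x>0}f(x)/x^\pi$. Substituting $x_e=\pi_eu_e$ gives
$$H_T(p)+\sum_e\pi_e\log\pi_e=\inf_{u>0}\Big(\log f\big((\pi_eu_e)_e\big)-\langle\pi,\log u\rangle\Big).$$
This also holds when some $\pi_e$ is zero, since the infimum over $x_e$ is then approached as $x_e\rightarrow0$. By Theorem \ref{thm.stable}(3), the right-hand side is an infimum of concave upper semicontinuous functions of $p$. The same argument for $f^*$ applies to $H_T(p)+\sum_e(1-\pi_e)\log(1-\pi_e)$. The function $\Psi_T$ is the average of these two.
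\end{proof}

For $\theta\in\bR^{E(\Gamma)}$, let $\theta_C\in\bR^{E_C}$ have entry $\theta_e$ if $e$ enters $C$ and $-\theta_e$ if $e$ leaves $C$. Replacing each $T_C$ by $T_C^{\theta_C}$ does not change $Z(\T)$.

\begin{lemma}\label{lemma.dual}
For a stable system $\T$, we have
$$B(\T)=\inf_{\theta\in\bR^{E(\Gamma)}}\prod_C\big\|T_C^{\theta_C}\big\|.$$
\end{lemma}
\begin{proof}
Both sides vanish if some $T_C$ is zero. Otherwise, Lemma \ref{lemma.concave} shows that the logarithm of the product is
$$\max_{(p^C)}\Big(\sum_C\Psi_{T_C}(p^C)+\sum_e\theta_e\big(p_e^{\mathrm{head}(e)}-p_e^{\mathrm{tail}(e)}\big)\Big),$$
where $p^C$ runs over the convex hull of the support of $T_C$. The expression is concave and upper semicontinuous on this compact convex set, and affine in $\theta$. By the minimax theorem \cite{sion}, we may take the infimum over $\theta$ first. It equals $-\infty$ unless the two values of $p_e$ agree for every $e$, and the lemma follows.
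\end{proof}

The following lower bound goes back to Schrijver \cite{schrijver} and Gurvits \cite{gurvits.bethe} for permanents. The argument for stable polynomials is that of Anari and Oveis Gharan \cite{aog}, and it was applied to the Bethe approximation by Straszak and Vishnoi \cite{sv}.

\begin{lemma}\label{lemma.lower}
For a stable system $\T$, we have $Z(\T)\geq B(\T)$.
\end{lemma}
\begin{proof}
Let $F=c_{00}+c_{10}x+c_{01}z+c_{11}xz$ be stable with non-negative coefficients, and let $0\leq p\leq1$. We claim that
\begin{equation}\label{eq.step}
c_{10}+c_{01}\geq e^{-h(p)}\inf_{x,z>0}\frac{F}{x^pz^{1-p}}.
\end{equation}
If $c_{00}=0$ or $c_{11}=0$, let $x=z$ tend to $0$ or $\infty$ respectively. Otherwise, Theorem \ref{thm.stable}(2) gives $c_{10}c_{01}\geq c_{00}c_{11}>0$, so that
$$F\leq(c_{00}+c_{10}x)(c_{00}+c_{01}z)/c_{00}.$$
Minimizing in $x$ and $z$ separately, we find that the infimum is at most $e^{2h(p)}c_{10}^pc_{01}^{1-p}$. Since $e^{h(p)}c_{10}^pc_{01}^{1-p}\leq c_{10}+c_{01}$, the claim follows.

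Now $Z(\T)$ is obtained from the stable polynomial $\prod_Cf_{T_C}$ by applying $R_e$ for all edges $e$. Fix $p\in[0,1]^{E(\Gamma)}$. At each step, apply (\ref{eq.step}) with the remaining variables set to arbitrary positive values. This gives
$$\log Z(\T)\geq\sum_CH_{T_C}(p|_{E_C})-\sum_eh(p_e)=\sum_C\Psi_{T_C}(p|_{E_C}).\qedhere$$
\end{proof}

\subsection{Covers}

Let $M$ be a positive integer, and let $\sigma=(\sigma_e)$ be a family of permutations in $S_M$ indexed by the edges of $\Gamma$. The \emph{cover} $\Gamma^\sigma$ has vertices $(C,i)$ for $1\leq i\leq M$. For each edge $e$ from $C$ to $D$, it has an edge from $(C,i)$ to $(D,\sigma_e(i))$. A system $\T$ lifts to a system $\T^\sigma$ by placing $T_C$ at every $(C,i)$. We write $\mathbb{E}_\sigma$ for the average over all $\sigma$.

The relation between this average and the Bethe approximation was found by Vontobel \cite{vontobel.covers}. We bound the average by an integral over unit vectors, as in \cite{hv}.

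\begin{lemma}\label{lemma.cover}
Assume that $\Gamma$ has $m$ edges.
\begin{enumerate}
\item If $\T$ is stable, then $Z(\T^\sigma)\geq B(\T)^M$ for every $\sigma$.
\item For every system $\T$, we have $\mathbb{E}_\sigma Z(\T^\sigma)\leq(M+1)^m\prod_C\|T_C\|^M$.
\end{enumerate}
\end{lemma}
\begin{proof}
Lifting a vector $p$ to the cover shows that $B(\T^\sigma)\geq B(\T)^M$, so (1) follows from Lemma \ref{lemma.lower}.

For (2), let $y,y'\in\{0,1\}^M$. A random permutation sends $y$ to $y'$ with probability $1/\binom Mk$ if both have $k$ ones, and with probability $0$ if their numbers of ones differ. In either case the probability is
$$(M+1)\int\prod_{i=1}^M\overline{a(y_i)}\,a(y'_i)\,da,$$
where $da$ is the uniform probability measure on the unit sphere of $\bC^2$. Indeed, the phases of $a(0)$ and $a(1)$ are independent and uniform, and $|a(1)|^2$ is uniform on $[0,1]$. Using this identity on every edge, we obtain
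$$\mathbb{E}_\sigma Z(\T^\sigma)=(M+1)^m\int\prod_C\Big(\sum_yT_C(y)\prod_{e\in E_C}a_{C,e}(y_e)\Big)^M\prod_eda_e,$$
where $a_{C,e}$ is $a_e$ if $e$ enters $C$ and $\overline{a_e}$ otherwise. Since $T_C$ is non-negative, the sum in parentheses has absolute value at most $\|T_C\|$.
\end{proof}

\section{Log-concavity of the Bethe approximation}

In this section, we prove that $B$ satisfies Barvinok's inequality. We start from the midpoint inequality for $N$, for which we claim no novelty; compare \cite{lmy}. The short proof below uses the recursion for the square of the number of Eulerian orientations due to Csikv\'ari and Imolay \cite{ci}. See also \cite{bc}.

\begin{lemma}\label{lemma.midpoint}
For every network and all $b,d\in\bZ^V$, we have $N(b)^2\geq N(b+d)N(b-d)$.
\end{lemma}
\begin{proof}
For $A\subset E$, let $O_A(d)$ be the number of $x\in\{1,-1\}^A$ with $\partial x=2d$. Encoding a pair of flows $(y,y')$ by $Y=y+y'$ and $x=y-y'$, we get
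$$N(b+d)N(b-d)=\sum_{Y\in\{0,1,2\}^E,\ \partial Y=2b}w^Y\,O_{\{e\,\mid\, Y_e=1\}}(d).$$
It is therefore enough to show that $O_A(d)\leq O_A(0)$. We use induction on $|A|$, and we may assume that $O_A(d)\geq1$. Then every vertex has even degree in $A$, so $O_A(0)\geq1$. Sorting the pairs $(x,x')$ with $\partial x=\partial x'=2d$ by the set $D$ on which they differ gives
$$O_A(d)^2-O_A(d)=\sum_{\emptyset\neq D\subset A}O_D(0)\,O_{A\setminus D}(d).$$
By induction and the same identity for $d=0$, the right-hand side is at most $O_A(0)^2-O_A(0)$. Since $t^2-t$ is strictly increasing for $t\geq1$, we are done.
\end{proof}

\begin{proposition}\label{prop.norm}
For a block $C$, a vector $\theta\in\bR^{E_C}$ and $\beta,\delta\in\bZ^C$, we have
$$\big\|T_{C,\beta}^\theta\big\|^2\geq\big\|T_{C,\beta+\delta}^\theta\big\|\,\big\|T_{C,\beta-\delta}^\theta\big\|.$$
\end{proposition}
\begin{proof}
We glue $C$ to its mirror image. Take $C$ with the edges inside it, and a copy $C'$ with the same weights in which all edges are reversed. For each $e\in E_C$ with endpoint $v\in C$, add an edge of weight $w_e\exp(2\theta_e)$ between $v$ and its copy. Direct the new edge into $v$ if and only if $e$ enters $v$.

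Prescribe an excess $\gamma\in\bZ^C$ on $C$ and the excess $-\gamma$ on $C'$. The signatures of the two blocks $C$ and $C'$ are then the same function $T_{C,\gamma}^\theta$. Denote this system by ${\bf S}_\gamma$. It is stable by Lemma \ref{lemma.block}, and Lemma \ref{lemma.concave} gives
$$B({\bf S}_\gamma)=\big\|T_{C,\gamma}^\theta\big\|^2.$$

For every $\sigma$, the number $Z({\bf S}_\gamma^\sigma)$ is a weighted count of flows in a network made of $M$ copies of $C$ and $M$ copies of $C'$. This network does not depend on $\gamma$, and the excess vector is linear in $\gamma$. By Lemma \ref{lemma.midpoint} and Lemma \ref{lemma.cover}(1),
$$Z({\bf S}_\beta^\sigma)\geq\sqrt{Z({\bf S}_{\beta+\delta}^\sigma)Z({\bf S}_{\beta-\delta}^\sigma)}\geq\big\|T_{C,\beta+\delta}^\theta\big\|^M\big\|T_{C,\beta-\delta}^\theta\big\|^M.$$
By Lemma \ref{lemma.cover}(2), the average of the left-hand side is at most $(M+1)^{|E_C|}\|T_{C,\beta}^\theta\|^{2M}$. Taking $M$-th roots and letting $M$ tend to infinity proves the proposition.
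\end{proof}

\begin{thm}\label{thm.bethe}
For every network, let $b=\sum_i\alpha_ib_i\in\bZ^V$ be a convex combination, with positive coefficients, of blockwise collinear integer vectors. Then
$$B(b)\geq\prod_iB(b_i)^{\alpha_i}.$$
\end{thm}
\begin{proof}
We may assume that all $B(b_i)$ are positive. Fix $\theta\in\bR^{E(\Gamma)}$ and a block $C$. By collinearity, there are $\delta\in\bZ^C$ and integers $k_i$ such that $b_i|_C=b|_C+k_i\delta$ and $\sum_i\alpha_ik_i=0$. For $k\in\bZ$, put
$$L(k)=\big\|T_{C,\,b|_C+k\delta}^{\theta_C}\big\|.$$
The incidence matrix of a directed graph is totally unimodular. Hence $L(k)>0$ if and only if some real vector with entries in $[0,1]$ has excess $b|_C+k\delta$ on $C$. It follows that the support of $L$ is an interval of integers. On this interval $\log L$ is concave by Proposition \ref{prop.norm}. Jensen's inequality for its piecewise linear interpolation gives $L(0)\geq\prod_iL(k_i)^{\alpha_i}$.

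Multiplying over all blocks and using Lemma \ref{lemma.dual}, we get
$$\prod_C\big\|T_{C,b|_C}^{\theta_C}\big\|\geq\prod_i\Big(\prod_C\big\|T_{C,b_i|_C}^{\theta_C}\big\|\Big)^{\alpha_i}\geq\prod_iB(b_i)^{\alpha_i}.$$
By Lemma \ref{lemma.dual} again, the infimum of the left-hand side over $\theta$ is $B(b)$.
\end{proof}

\section{Networks of large girth}

In this section, we prove the following converse to Lemma \ref{lemma.lower} and deduce Theorem \ref{thm.main}.

\begin{thm}\label{thm.upper}
Let $\T$ be a stable system on a graph $\Gamma$ with $m$ edges. Assume that deleting $s$ edges leaves no cycle of length less than $g$, where $g\geq2$. Then
$$Z(\T)\leq2^sg^{4m/g}B(\T).$$
\end{thm}

The strategy is to let the two ends of an edge disagree, with a small weight. This forces correlations to decay, so that the partition function changes little when we pass from one cover to another. Then Lemma \ref{lemma.cover}(2) applies.\\

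Fix $0<\eta<1$, and put
$$K=\begin{pmatrix}1&\eta\\ \eta&1\end{pmatrix},\qquad \ell=\log\frac1\eta,\qquad\tau=\frac{1-\eta}{1+\eta}.$$
Give each edge $e$ two variables in $\{0,1\}$, namely $y_e^-$ at its tail and $y_e^+$ at its head. The \emph{relaxed partition function} is
$$Z_\eta(\T)=\sum\prod_CT_C(\text{variables at }C)\prod_eK(y_e^-,y_e^+),$$
where the sum runs over all values of the variables. Clearly $Z(\T)\leq Z_\eta(\T)$.

Consider a rooted tree of depth at most $k\geq 1$, carrying nonzero stable signatures. Besides the edges of the tree, we allow some half-edges, each with one variable. There is exactly one at the root, and all the others are at vertices of depth $k$. Give each half-edge $j$ at depth $k$ the weight $\exp(t_jy_j)$. Let $U_t(y)$ be the resulting relaxed partition function when the variable of the half-edge at the root is fixed to $y$. Since $K$ has positive entries, $U_t(0)$ and $U_t(1)$ are not both zero. Put $\rho(t)=U_t(1)/U_t(0)\in[0,\infty]$.

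\begin{lemma}\label{lemma.tree}
Either $\rho$ is identically $0$, or it is identically $\infty$, or
$$|\log\rho(t)-\log\rho(0)|\leq\tau^k\max_j|t_j|\quad\text{for all }t,$$
where an empty maximum is $0$.
\end{lemma}
\begin{proof}
We follow the ratio from the leaves to the root. At a vertex, write the polynomial of its signature as $P+xQ$, where $x$ is the variable pointing towards the root, or the variable of the half-edge in the case of the root itself. The ratio for the subtree below this vertex is $Q/P$ or $P/Q$, evaluated at the positive ratios received along the other edges and half-edges, or at their inverses. The inversions depend only on the directions of the edges.

If $P$ or $Q$ is the zero polynomial, this ratio is a constant, $0$ or $\infty$. Otherwise $Q/P$ is homogeneous of degree $-1$, and by Theorem \ref{thm.stable}(2) it is non-increasing in each variable. Hence if the logarithm of each received ratio changes by at most $c$, so does $\log(Q/P)$.

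Along an edge of the tree, a logarithmic ratio $r\in[-\infty,\infty]$ is replaced by
$$\kappa(r)=\log\frac{\eta+e^r}{1+\eta e^r}\in[-\ell,\ell].$$
For finite $r$ we have
$$0<\kappa'(r)=\frac{1-\eta^2}{1+\eta^2+\eta(e^r+e^{-r})}\leq\tau.$$
There are $k$ edges between a vertex of depth $k$ and the root, so the lemma follows by induction on the depth.
\end{proof}

\begin{lemma}\label{lemma.switch}
Assume that $\Gamma$ has no cycle of length less than $g$, where $g\geq6$, and let $k=\lfloor g/2\rfloor-1$. Let $\T$ be a stable system with nonzero signatures. If $\sigma'$ is obtained from $\sigma$ by exchanging two values $\sigma_e(i)$ and $\sigma_e(j)$ of one permutation, then
$$Z_\eta(\T^{\sigma'})\geq\exp(-2\ell\tau^k)\,Z_\eta(\T^\sigma).$$
\end{lemma}
\begin{proof}
Let $e$ go from $C$ to $D$. Remove from $\Gamma^\sigma$ the two lifts of $e$ which start at $(C,i)$ and $(C,j)$, keeping their four ends as half-edges, and call the result $\Gamma^\circ$. Let $y_1,y_2,y_3,y_4$ be the variables of these half-edges, located at
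$$(C,i),\quad(C,j),\quad(D,\sigma_e(i)),\quad(D,\sigma_e(j))$$
respectively. Let $W(y_1,y_2,y_3,y_4)$ be the relaxed partition function of $\Gamma^\circ$ with these variables fixed. Then
\begin{align*}
Z_\eta(\T^\sigma)&=\sum W(y_1,y_2,y_3,y_4)K(y_1,y_3)K(y_2,y_4),\\
Z_\eta(\T^{\sigma'})&=\sum W(y_2,y_1,y_3,y_4)K(y_1,y_3)K(y_2,y_4).
\end{align*}
It is enough to show that $W(1,0,y_3,y_4)$ and $W(0,1,y_3,y_4)$ agree up to a factor $\exp(2\ell\tau^k)$.\\

A cycle in a cover, or a path between two different lifts of one vertex, projects to a non-backtracking closed walk in $\Gamma$. Such a walk contains a cycle, so its length is at least $g$. Therefore the four vertices above are at distance at least $g-1$ from each other in $\Gamma^\circ$. Indeed, any two of them are either lifts of one vertex, or are joined by a removed edge of $\Gamma^\sigma$ or of $\Gamma^{\sigma'}$.

Since $2k+1<g$, the ball of radius $k$ around $(C,i)$ induces a tree in $\Gamma^\circ$, and it contains none of the other three vertices. With its signatures, it is the tree of non-backtracking walks in $\Gamma$ of length at most $k$ which start at $C$ and do not begin with $e$. The ball around $(C,j)$ is a copy of the same tree. Regard the edges leaving the ball as half-edges, and let $\rho_0=\rho(0)$ be the ratio of Lemma \ref{lemma.tree} for this tree.

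Fix all variables at vertices outside the ball around $(C,i)$. Each edge leaving the ball then contributes a weight proportional to $\exp(\pm\ell y)$. If $0<\rho_0<\infty$, we apply Lemma \ref{lemma.tree} and sum over the fixed variables other than $y_2,y_3,y_4$. This shows that $W(1,y_2,y_3,y_4)$ and $\rho_0W(0,y_2,y_3,y_4)$ agree up to a factor $\exp(\ell\tau^k)$. The same holds for the second variable, with the same $\rho_0$. Hence both $W(1,0,y_3,y_4)$ and $W(0,1,y_3,y_4)$ agree with $\rho_0W(0,0,y_3,y_4)$ up to this factor. If $\rho_0$ is $0$ or $\infty$, then $y_1$ and $y_2$ are forced to take the same value, and both numbers vanish.
\end{proof}

{\it Proof of Theorem \ref{thm.upper}.}
We first show that
\begin{equation}\label{eq.norms}
Z(\T)\leq2^sg^{4m/g}\prod_C\|T_C\|.
\end{equation}
Fixing the values on $s$ edges writes $Z(\T)$ as a sum of $2^s$ partition functions on the remaining graph. The restricted signatures are stable and their norms do not increase. So we may assume that $s=0$, and also that all signatures are nonzero. Fixing the values on all edges gives $Z(\T)\leq2^m\prod_C\|T_C\|$, which implies (\ref{eq.norms}) for $2\leq g\leq5$. Now let $g\geq6$.

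If all $\sigma_e$ are the identity, then $Z_\eta(\T^\sigma)=Z_\eta(\T)^M$. Any other $\sigma$ is reached from this one by at most $mM$ exchanges. By Lemma \ref{lemma.switch},
$$Z_\eta(\T^\sigma)\geq\exp(-2\ell\tau^kmM)\,Z(\T)^M\quad\text{for all }\sigma.$$
On the other hand, the positive square root $A$ of $K$ has non-negative entries and operator norm $\sqrt{1+\eta}$. Let $S_C=A^{\otimes E_C}T_C$ and ${\bf S}=(S_C)$. Then $Z_\eta(\T^\sigma)=Z({\bf S}^\sigma)$ and $\|S_C\|\leq(1+\eta)^{|E_C|/2}\|T_C\|$. By Lemma \ref{lemma.cover}(2), which does not require stability,
$$\mathbb{E}_\sigma Z_\eta(\T^\sigma)\leq(M+1)^m(1+\eta)^{mM}\prod_C\|T_C\|^M.$$
Comparing the two bounds as $M$ tends to infinity, we obtain
$$Z(\T)\leq\exp\big(m(\eta+2\ell\tau^k)\big)\prod_C\|T_C\|.$$
Choose $\eta=2(\log g)/g$. Then $\ell\leq\log g$. Since $\tau\leq e^{-2\eta}$ and $2k\geq g-3$, we have $\tau^k\leq g^{-2+6/g}\leq1/g$. Therefore $\eta+2\ell\tau^k\leq4(\log g)/g$, and (\ref{eq.norms}) follows.

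Finally, apply (\ref{eq.norms}) to the stable system $(T_C^{\theta_C})$, whose partition function is $Z(\T)$. Taking the infimum over $\theta$ and using Lemma \ref{lemma.dual} proves the theorem.
\qed\\

We can now prove the main theorem.\\

{\it Proof of Theorem \ref{thm.main}.}
The systems $\T_b$ and $\T_{b_i}$ are stable by Lemma \ref{lemma.block}. Applying Lemma \ref{lemma.lower}, Theorem \ref{thm.bethe} and Theorem \ref{thm.upper} in this order, we get
$$N(b)\geq B(b)\geq\prod_iB(b_i)^{\alpha_i}\geq2^{-s}g^{-4m/g}\prod_iN(b_i)^{\alpha_i}.$$
\qed\\

The same chain of inequalities gives (\ref{eq.bm}) with no loss in the following situation.

\begin{corollary}
Partition a network $G$ into single vertices, and assume that the inequality of Theorem \ref{thm.bethe} is strict for $b=\sum_i\alpha_ib_i$. Then (\ref{eq.bm}) holds, for the lifted weights and excess vectors, in every cover of $G$ of sufficiently large girth.
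\end{corollary}
\begin{proof}
For a stable system we have $B(\T^\sigma)=B(\T)^M$. One inequality follows by lifting $p$ in the definition, and the other by lifting $\theta$ in Lemma \ref{lemma.dual}. In a cover of degree $M$ with no cycle of length less than $g$, the left-hand side of (\ref{eq.bm}) is therefore at least $B(b)^M$. The right-hand side is at most $\big(g^{4|E|/g}\prod_iB(b_i)^{\alpha_i}\big)^M$, and $g^{4|E|/g}$ tends to $1$.
\end{proof}

\begin{example}
Let $G$ be a $d$-regular bipartite graph with $n$ vertices on each side and unit weights, directed from left to right. Flows with excess $j$ on the right and $-j$ on the left are the $j$-regular spanning subgraphs. The signature $T_j$ at each vertex is the indicator function of the $j$-subsets of a $d$-set. By concavity and symmetry, $\Psi_{T_j}$ is maximal when all $p_e$ equal $j/d$. Hence the Bethe approximation is $\beta_j^n$, where
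$$\beta_j=\|T_j\|^2=\binom dj^2\Big(\frac jd\Big)^j\Big(1-\frac jd\Big)^{d-j}.$$
For $j=1$, Lemma \ref{lemma.lower} is Schrijver's bound \cite{schrijver}. As $d$ tends to infinity we have $\beta_0=1$, $\beta_1\sim d/e$ and $\beta_2\sim d^2/e^2$. So the inequality $\beta_1^2\geq\beta_0\beta_2$ of Proposition \ref{prop.norm} is asymptotically an equality.
\end{example}

\section{Concluding remarks}

The loss in Theorem \ref{thm.main} comes only from Theorem \ref{thm.upper}, where the exponent is optimal up to a factor of order $\log g$. For a disjoint union of directed cycles of length $g$ with unit weights, we have $N(0)=2^{m/g}$ and $B(0)=1$. A proof of the exact inequality (\ref{eq.bm}) along these lines would thus have to compare the ratios $N/B$ at $b$ and at the $b_i$, which we have not been able to do.\\

It is also natural to ask for Theorem \ref{thm.main} without the restriction on the capacities. An edge of capacity $2$ has generating polynomial $1+wx+w^2x^2$, which is not stable. The proofs of Lemma \ref{lemma.concave} and Lemma \ref{lemma.lower} do not apply to such edges.

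\begin{thebibliography}{ACFK16}

\bibitem[ACFK16]{acfk} M. Ab\'ert, P. Csikv\'ari, P. Frenkel and G. Kun, Matchings in Benjamini--Schramm convergent graph sequences, \emph{Trans. Amer. Math. Soc.} 368 (2016), 4197--4218.

\bibitem[AO21]{aog} N. Anari and S. Oveis Gharan, A generalization of permanent inequalities and applications in counting and optimization, \emph{Adv. Math.} 383 (2021).

\bibitem[Bar07]{barvinok} A. Barvinok, Brunn--Minkowski inequalities for contingency tables and integer flows, \emph{Adv. Math.} 211 (2007), 105--122.

\bibitem[BC20]{bc} M. Borb\'enyi and P. Csikv\'ari, Counting degree-constrained subgraphs and orientations, \emph{Discrete Math.} 343 (2020).

\bibitem[BLP23]{blp} P. Br\"and\'en, J. Leake and I. Pak, Lower bounds for contingency tables via Lorentzian polynomials, \emph{Israel J. Math.} 253 (2023), 43--90.

\bibitem[Bra07]{branden} P. Br\"and\'en, Polynomials with the half-plane property and matroid theory, \emph{Adv. Math.} 216 (2007), 302--320.

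\bibitem[CI20]{ci} P. Csikv\'ari and A. Imolay, Covers, orientations and factors, \emph{Electron. J. Combin.} 27 (2020).

\bibitem[Gar59]{garding} L. G{\aa}rding, An inequality for hyperbolic polynomials, \emph{J. Math. Mech.} 8 (1959), 957--965.

\bibitem[Gur09]{gurvits.newton} L. Gurvits, On multivariate Newton-like inequalities, in \emph{Advances in Combinatorial Mathematics}, Springer, 2009, 61--78.

\bibitem[Gur11]{gurvits.bethe} L. Gurvits, Unleashing the power of Schrijver's permanental inequality with the help of the Bethe approximation, arXiv:1106.2844.

\bibitem[HMMS22]{hmms} J. Huh, J. Matherne, K. M\'esz\'aros and A. St.~Dizier, Logarithmic concavity of Schur and related polynomials, \emph{Trans. Amer. Math. Soc.} 375 (2022), 4411--4427.

\bibitem[HV20]{hv} Y. Huang and P. O. Vontobel, Characterizing the Bethe partition function of double-edge factor graphs via graph covers, \emph{Proc. IEEE Int. Symp. Inform. Theory}, 2020.

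\bibitem[Lel17]{lelarge} M. Lelarge, Counting matchings in irregular bipartite graphs and random lifts, \emph{Proc. ACM--SIAM Symp. Discrete Algorithms}, 2017.

\bibitem[LM26]{lmy} J. Leake and M. Mohammadi Yekta, Log-concavity and approximate counting for totally unimodular polytopes, arXiv:2609.39917.

\bibitem[Sal13]{salez} J. Salez, Weighted enumeration of spanning subgraphs in locally tree-like graphs, \emph{Random Structures Algorithms} 43 (2013), 377--397.

\bibitem[Sch98]{schrijver} A. Schrijver, Counting $1$-factors in regular bipartite graphs, \emph{J. Combin. Theory Ser. B} 72 (1998), 122--135.

\bibitem[Sio58]{sion} M. Sion, On general minimax theorems, \emph{Pacific J. Math.} 8 (1958), 171--176.

\bibitem[SV19]{sv} D. Straszak and N. K. Vishnoi, Belief propagation, Bethe approximation and polynomials, \emph{IEEE Trans. Inform. Theory} 65 (2019), 4353--4363.

\bibitem[Von13a]{vontobel.permanent} P. O. Vontobel, The Bethe permanent of a nonnegative matrix, \emph{IEEE Trans. Inform. Theory} 59 (2013), 1866--1901.

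\bibitem[Von13b]{vontobel.covers} P. O. Vontobel, Counting in graph covers: a combinatorial characterization of the Bethe entropy function, \emph{IEEE Trans. Inform. Theory} 59 (2013), 6018--6048.

\bibitem[Wag11]{wagner} D. G. Wagner, Multivariate stable polynomials: theory and applications, \emph{Bull. Amer. Math. Soc.} 48 (2011), 53--84.

\end{thebibliography}
\end{document}
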